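# A Direct Proof of the Classification of Scalar Singularities of Separation Coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akpan has shown that the operator associated with a quadratic integral of a real-analytic two-dimensional geodesic flow has one of six normal forms near a singular scalar point. His proof rests on the Riemannian and Lorentzian classifications of the metrics admitting such an integral. We give a short self-contained proof that uses neither classification and treats both signatures together. We also give a short proof of the description of the singular set on an analytic disk.

## 1 Introduction

This paper concerns the points at which orthogonal separation coordinates of a two-dimensional geodesic flow degenerate. An orthogonal separation for a metric $g$ is encoded by an integral $F$ quadratic in the momenta, or equivalently by an operator field $L$ whose eigendirections are tangent to the coordinate lines. The coordinates degenerate where the eigenvalues of $L$ meet. At such a point $L$ is either a Jordan block, a case covered by Bolsinov, Konyaev and Matveev [7], or a scalar operator. The scalar case was settled by Akpan [1, Theorem 3], who obtained six normal forms, SS1–SS6.

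In the Riemannian case, the pairs $(g,F)$ near a scalar point were described by Kolokoltsov [11] and by Bolsinov, Matveev and Fomenko [8]. The Lorentzian description is recent and is due to Akpan and Bolsinov [3]. It uses normal forms of one-dimensional vector fields, with their residue invariants, and the general analytic solutions of several degenerate second-order equations. The proof in [1] starts from the resulting eight families of pairs, most of which contain an arbitrary function, and finds coordinate changes that remove these functions from $L$.

We show that the metrics need not be found at all. In null coordinates the integrability condition reduces to two first-order equations, and the normal form of $L$ follows from them in four short cases. Apart from the existence of null coordinates, the only tools are the implicit function theorem and Taylor expansions.

Several ingredients come from earlier work. The equations in null coordinates are classical; see [9, 11] and [3, Lemma 1]. The division into cases by orders of vanishing follows [3, Section 2]. The recovery of $L$ from its trace and determinant is a standard device of Nijenhuis geometry [6], and our final coordinates are essentially those of [1]. The parametric Morse lemma was applied to the determinant of a Nijenhuis operator in [2], and our normalisation of the conformal factor is Bochner's [5]. The new point is that the normalising coordinates can be obtained directly from the equations, with the metric left unknown.

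Proposition 1 records the equations. Theorem 1 is the classification. Theorem 2 recovers the description of the singular set in [1, Theorem 4], and its proof needs no normal forms.

## 2 Preliminaries and Main results

As in [1], all metrics, integrals and coordinate changes are real analytic. Let $g$ be a metric of any signature on a surface, and let $H=\frac12g^{ij}p_ip_j$. A *quadratic integral* is a function $F=F^{ij}p_ip_j$ with $\{H,F\}=0$. It is *nontrivial* if it is functionally independent of $H$. The operator *associated* with $(g,F)$ is
$$
L=\operatorname{adj}K=(\operatorname{tr}K)\operatorname{Id}-K,\qquad K^i{}_j=F^{ik}g_{kj}.
$$
Adding $2\lambda_0H$ to $F$ adds $\lambda_0\operatorname{Id}$ to $L$. The pairs $(g,F)$ and $(-g,-F)$ have the same operator. If $L$ is not everywhere scalar, then $F$ and $H$ are non-proportional quadratic forms on some cotangent plane, so $F$ is nontrivial.

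### 2.1 The associated operator in null coordinates

Near any point $P$ we can write
$$
g=2\lambda(x,y)\,dx\,dy,\qquad P=(0,0).
$$
For a Lorentzian metric, $x$ and $y$ are real null coordinates. For a definite metric, $x=z$ and $y=\bar z$, where $z$ is an isothermal coordinate. In both cases analytic functions are convergent power series in $x$ and $y$, and we read all identities as identities of power series. In particular, it makes sense to put $x=0$ or $y=0$ in them.

Passing to $(-g,-F)$ if necessary, we assume $\lambda>0$. The change
$$
\tilde x=\lambda(0,0)^{-1/2}\int_0^x\lambda(t,0)\,dt,\qquad
\tilde y=\lambda(0,0)^{-1/2}\int_0^y\lambda(0,t)\,dt
$$
replaces $\lambda$ by $\lambda(x,y)\lambda(0,0)/\bigl(\lambda(x,0)\lambda(0,y)\bigr)$. In the definite case $\tilde x$ and $\tilde y$ are again conjugate, because $\lambda$ is real-valued. So we can always arrange that
$$
\lambda(x,0)=\lambda(0,y)=1. \tag{1}
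$$

Every function quadratic in the momenta can be written as $F=2\tau H-ap_x^2-cp_y^2$, where $H=p_xp_y/\lambda$ and $\tau,a,c$ are functions of $(x,y)$. In the definite case, $F$ is real exactly when $\tau$ is real and $c=\bar a$. In this notation
$$
L=\begin{bmatrix}\tau&a\lambda\\ c\lambda&\tau\end{bmatrix},\qquad
\operatorname{tr}L=2\tau,\qquad \det L=\tau^2-ac\lambda^2. \tag{2}
$$

**Proposition 1.** *The function $F$ is an integral if and only if $a=a(x)$, $c=c(y)$ and*
$$
2\tau_y=a'\lambda+2a\lambda_x,\qquad 2\tau_x=c'\lambda+2c\lambda_y. \tag{3}
$$
*In that case*
$$
d(\det L)=2\,d\tau\circ\operatorname{adj}L. \tag{4}
$$
*If moreover $\det L=\pm v^2$ in some coordinates $(u,v)$, then the second row of $L$ in these coordinates is $(v\tau_u,\ v\tau_v)$.*

### 2.2 Normal forms near a scalar point

**Definition 1.** A point $P$ is a *singular scalar point* of an operator field $L$ if $L(P)$ is a multiple of the identity, while every neighbourhood of $P$ contains points where $L$ is not.

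**Theorem 1** (Akpan [1, Theorem 3]). *Let $P$ be a singular scalar point of an analytic operator field $L$ on a surface, with $L(P)=\lambda_0\operatorname{Id}$. The following conditions are equivalent.*

1. *Near $P$, the operator $L$ is associated with a metric and a nontrivial quadratic integral.*
2. *Up to a constant normalisation, $L-\lambda_0\operatorname{Id}$ is given in some coordinates centred at $P$ by one of the matrices*

$$
\text{(SS1)}\ \begin{bmatrix}2x&-y\\ y&0\end{bmatrix},
$$
$$
\text{(SS2)}\ \begin{bmatrix}-y\bigl(1+(s-3)xy^{s-2}\bigr)&-x\bigl(2+(s-1)(s-3)xy^{s-2}\bigr)\\ y^s&-y\bigl(1-(s-1)xy^{s-2}\bigr)\end{bmatrix},\quad s\in\mathbb Z,\ s\ge2,
$$
$$
\text{(SS3)}\ \begin{bmatrix}xy&x^2\\ y^2&xy\end{bmatrix},\qquad
\text{(SS4)}\ \begin{bmatrix}x/2&0\\ y&x/2\end{bmatrix},
$$
$$
\text{(SS5)}\ \begin{bmatrix}2x&y\\ y&0\end{bmatrix},\qquad
\text{(SS6)}\ \begin{bmatrix}x^2&xy\\ xy&y^2\end{bmatrix}.
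$$

A constant normalisation multiplies $F-2\lambda_0H$, and hence $L-\lambda_0\operatorname{Id}$, by a nonzero constant. The proof uses only the factor $-1$, and only for SS6.

### 2.3 The singular set

Put $D_L=(\operatorname{tr}L)^2-4\det L$. The *singular set* is $\Delta_L=\{D_L=0\}$.

**Theorem 2.** *Let $g$ be an analytic metric on an open disk, and let $F$ be a quadratic integral defined near a point $Q$, with $D_L(Q)\ne0$. Then:*

- *the germ of $F$ at $Q$ extends to an analytic quadratic integral on the disk;*
- *the set $\Delta_L$ has measure zero;*
- *near each of its points, $\Delta_L$ is a single point, a smooth curve, or a pair of smooth curves crossing transversely.*

By the classical Stäckel criterion, real or complex orthogonal separation is possible near a point exactly when some local quadratic integral has $D_L\neq0$ there; see [4] and, for complex eigenvalues, [10]. Thus the hypothesis of Theorem 2 says that the variables separate orthogonally near $Q$, and the second assertion gives such a separation near almost every point. This is the form in which the result is stated in [1, Theorem 4].

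## 3 Proofs

### 3.1 Proof of Proposition 1

Hamilton's equations are $\dot x=p_y/\lambda$, $\dot y=p_x/\lambda$, $\dot p_x=\lambda_xp_xp_y/\lambda^2$ and $\dot p_y=\lambda_yp_xp_y/\lambda^2$. They give
$$
\lambda^2\dot F=-\lambda a_y\,p_x^3+(2\tau_y-a_x\lambda-2a\lambda_x)\,p_x^2p_y+(2\tau_x-c_y\lambda-2c\lambda_y)\,p_xp_y^2-\lambda c_x\,p_y^3,
$$
which proves the first assertion. By (2) and (3),
$$
(\det L)_x=2\tau\tau_x-2c\lambda\tau_y,\qquad (\det L)_y=2\tau\tau_y-2a\lambda\tau_x.
$$
This is (4). Composing it with $L$ gives $d(\det L)\circ L=2\det L\;d\tau$. If $\det L=\pm v^2$, we cancel $\pm2v$ and obtain $dv\circ L=v\,d\tau$, which is the last assertion. ∎

### 3.2 Proof of Theorem 1

We may assume $\lambda_0=0$. A *unit* means an analytic function that does not vanish at $P$, and $O(k)$ denotes terms of order at least $k$ at $P$.

Suppose that $L$ is associated with $(g,F)$, and choose null coordinates satisfying (1). Since $L(P)=0$,
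$$
\tau(P)=a(0)=c(0)=0.
$$
The functions $a$ and $c$ are not both identically zero, because $P$ is singular.

Case 1 below treats $a'(0)c'(0)\ne0$, and Case 4 treats $a'(0)=c'(0)=0$. If exactly one of these derivatives vanishes, then $c\ne\bar a$, so the metric is Lorentzian. After interchanging $x$ and $y$ if necessary, we are then in Case 2 or Case 3.

**Case 1: $a'(0)\neq0$ and $c'(0)\ne0$.**

Put $X=c'(0)x$ and $Y=a'(0)y$. By (3) and (2),
$$
\tau=\tfrac12(X+Y)+O(2),\qquad \det L=\tfrac14(X-Y)^2+O(3).
$$
In the Lorentzian case let $w=(X-Y)/2$ and $\varepsilon=1$. In the definite case, where $Y=\bar X$, let $w=(X-Y)/(2i)$ and $\varepsilon=-1$. Then $u=\tau$ and $w$ are real coordinates, and $\det L=\varepsilon w^2+O(3)$.

By the implicit function theorem, the equation $\partial_w\det L=0$ defines a curve $w=w_0(u)=O(u^2)$. Expanding in powers of $w-w_0(u)$, we get
$$
\det L=\varphi(u)+\varepsilon v^2,\qquad v=\bigl(w-w_0(u)\bigr)\cdot\text{unit},\qquad \varphi(u)=O(u^3).
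$$

We claim that $\varphi\equiv0$. At the points of the curve $v=0$, identity (4) reads $du\circ\operatorname{adj}L=\frac12\varphi'\,du$. So $\frac12\varphi'$ is an eigenvalue of $\operatorname{adj}L$, whose trace and determinant on this curve are $2u$ and $\varphi$. Hence
$$
\tfrac14(\varphi')^2-u\varphi'+\varphi=0.
$$
If $\varphi$ had a nonzero leading term $\kappa u^n$, necessarily with $n\ge3$, the left-hand side would have the nonzero leading term $(1-n)\kappa u^n$. This proves the claim.

In the coordinates $(u,v)$ we now have $\tau=u$ and $\det L=\varepsilon v^2$. By Proposition 1 the second row of $L$ is $(v,0)$. The trace and determinant then give
$$
L=\begin{bmatrix}2u&-\varepsilon v\\ v&0\end{bmatrix}.
$$
This is SS1 for $\varepsilon=1$ and SS5 for $\varepsilon=-1$.

**Case 2: $a'(0)\ne0$ and $c$ has a zero of finite order $s\ge2$.**

Equations (3) give $\tau_x(x,0)=0$ and $\tau_y(P)\ne0$, so $\tau=y\cdot\text{unit}$. Therefore $ac\lambda^2/\tau^2=xy^{s-2}\cdot\text{unit}$ is analytic and vanishes at $P$. Define
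$$
v=-\tau\sqrt{1-ac\lambda^2/\tau^2}.
$$
Then $\det L=v^2$, and both $v$ and $\tau-v$ have the form $y\cdot\text{unit}$. Since
$$
(\tau+v)(\tau-v)=ac\lambda^2=xy^s\cdot\text{unit},
$$
we can write $\tau+v=uv^{s-1}$ with $u=x\cdot\text{unit}$. Thus $(u,v)$ are coordinates in which
$$
\tau=uv^{s-1}-v,\qquad \det L=v^2.
$$

Put $m=uv^{s-2}$. By Proposition 1 the second row of $L$ is $\bigl(v^s,\ -v(1-(s-1)m)\bigr)$. The trace gives $L^1{}_1=-v(1+(s-3)m)$, and the determinant gives
$$
v^sL^1{}_2=L^1{}_1L^2{}_2-v^2=-uv^s\bigl(2+(s-1)(s-3)m\bigr).
$$
This is SS2.

**Case 3: $a\equiv0$ and $\kappa:=c'(0)\ne0$.**

The first equation in (3) gives $\tau=\tau(x)$. By (1), the second gives $2\tau'(x)=\kappa$ on $y=0$, and then $c'(y)=\kappa$ on $x=0$. Hence $\tau=\kappa x/2$ and $c=\kappa y$.

The second equation now reads $\lambda+2y\lambda_y=1$, and comparison of Taylor coefficients gives $\lambda\equiv1$. So
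$$
L=\kappa\begin{bmatrix}x/2&0\\ y&x/2\end{bmatrix},
$$
which is SS4 in the coordinates $(u,v)=(\kappa x,y)$.

**Case 4: $a'(0)=c'(0)=0$.**

We compute $2\tau_{xy}(x,0)$ from each of the equations (3), using (1). The first gives $a''(x)$. The second gives $c''(0)$, because $c(0)=c'(0)=0$. Thus $a''\equiv c''(0)$, and by symmetry $c''\equiv a''(0)$. It follows that
$$
a=\kappa x^2,\qquad c=\kappa y^2
$$
with the same constant $\kappa\ne0$. This constant is real in the definite case too, since $c=\bar a$.

Put $\mu=\kappa xy\lambda$ and $E=x\partial_x+y\partial_y$. Multiplying the equations (3) by $y/2$ and $x/2$ respectively, we obtain
$$
y\tau_y=x\mu_x,\qquad x\tau_x=y\mu_y.
$$
Their sum is $E(\tau-\mu)=0$. Hence $\tau-\mu$ is constant, and so $\tau=\mu$. Either equation now gives $x\lambda_x=y\lambda_y$, and (2) becomes
$$
L=\kappa\lambda\begin{bmatrix}xy&x^2\\ y^2&xy\end{bmatrix}=\kappa\lambda\,E\otimes d(xy).
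$$

Take the coordinates $u=x\sqrt{|\kappa|\lambda}$, $v=y\sqrt{|\kappa|\lambda}$, and let $r=1+x\lambda_x/\lambda=1+y\lambda_y/\lambda$. Then
$$
E=r\,(u\partial_u+v\partial_v),\qquad d(uv)=r\,|\kappa|\lambda\,d(xy),
$$
and therefore
$$
L=\operatorname{sign}(\kappa)\,(u\partial_u+v\partial_v)\otimes d(uv).
$$

In the Lorentzian case this is SS3, after replacing $v$ by $-v$ if $\kappa<0$. In the definite case $v=\bar u$. Writing $u=(\xi+i\eta)/\sqrt2$, we get
$$
L=\operatorname{sign}(\kappa)\,(\xi\partial_\xi+\eta\partial_\eta)\otimes(\xi\,d\xi+\eta\,d\eta).
$$
This is SS6, after replacing $F$ by $-F$ if $\kappa<0$.

**Realisation of the normal forms.**

By Cases 1–4, it suffices to exhibit a solution of (3) for each of the signatures and orders of vanishing that occurred, with $\kappa>0$ in Case 4. Five of the forms come from $\lambda=1$:

| $a$ | $c$ | $2\tau$ | $x,y$ real | $x=z,\ y=\bar z$ |
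|:-:|:-:|:-:|:-:|:-:|
| $x$ | $y$ | $x+y$ | SS1 | SS5 |
| $x^2$ | $y^2$ | $2xy$ | SS3 | SS6 |
| $0$ | $y$ | $x$ | SS4 | – |

For SS2 take $x,y$ real, $a=x$, $c=y^s$, and
$$
\lambda=\sum_{n\ge0}\ell_n\,(xy^{s-2})^n,\qquad 2\tau=y\sum_{n\ge0}t_n\,(xy^{s-2})^n.
$$
Equations (3) become
$$
(2n+1)\,\ell_n=\bigl(1+n(s-2)\bigr)\,t_n,\qquad (n+1)\,t_{n+1}=\bigl(s+2n(s-2)\bigr)\,\ell_n.
$$
Starting from $t_0=1$, these relations determine all the coefficients, and $\ell_0=1$. Since $0<\ell_n\le s\,t_n$ and $0<t_{n+1}\le2s\,\ell_n$, both series converge near the origin. The normalisation (1) does not change the orders of vanishing of $a$ and $c$, so by Case 2 this pair realises SS2 with the given $s$.

In all these examples $L$ is not everywhere scalar, so the integral is nontrivial. ∎

### 3.3 Proof of Theorem 2

The extension is a monodromy argument, as in Nomizu's theorem on Killing fields [13]. In place of the prolongation used in [1], we carry the values of $F$ along geodesics; a related idea appears in [12].

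Every point has arbitrarily small convex neighbourhoods $W$ [14, Chapter 5]. Any two points $A,B\in W$ are joined by a unique geodesic $\gamma_{AB}\colon[0,1]\to W$, and $(A,B)\mapsto\dot\gamma_{AB}(0)$ is a diffeomorphism of $W\times W$ onto an open subset of $TW$. It is analytic because $g$ is.

Let $F$ be a quadratic integral on a convex open set $U\subset W$, regarded via $g$ as a function on $TU$. The formula
$$
\Phi\bigl(\dot\gamma_{AB}(0)\bigr)=F\bigl(\dot\gamma_{AB}(1)\bigr),\qquad A\in W,\ B\in U,
$$
defines an analytic function on a connected open subset of $TW$ with nonempty connected fibres. If $A\in U$, the geodesic stays in $U$, so $\Phi=F$ over $U$.

Hence the third derivatives of $\Phi$ along the fibres vanish over $U$, and by analyticity they vanish everywhere. Half of the fibre Hessian of $\Phi$ therefore depends only on the base point. It is an analytic field of quadratic forms on $W$ that equals $F$ on $U$, and by analyticity it is an integral.

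Thus every germ of a quadratic integral at a point of $W$ extends to $W$. Consequently the given germ at $Q$ can be continued along every path. Since the disk is simply connected, the monodromy theorem gives a global integral.

For the remaining assertions we argue as in [3, Remark 1]. In null coordinates centred at any point of the disk, (2) and Proposition 1 give
$$
D_L=4\lambda^2a(x)c(y).
$$
Since $D_L$ is analytic and $D_L(Q)\ne0$, neither $a$ nor $c$ vanishes identically. So $D_L=x^ky^l\cdot\text{unit}$ with $k,l\ge0$.

For a Lorentzian metric the local zero set is therefore empty, one coordinate axis, or both axes. For a definite metric, where $y=\bar x$, it is empty or a single point. In every case it has measure zero. ∎

## References

[1] D. Akpan, *Singularities of separation coordinates*, arXiv:2611.02939.

[2] D. Akpan, *Singularities of two-dimensional Nijenhuis operators*, Eur. J. Math. 8 (2022).

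[3] D. Akpan, A. Bolsinov, *Beltrami problem in dimension two: local normal forms*, arXiv:2606.10751.

[4] S. Benenti, *Separation of variables in the geodesic Hamilton–Jacobi equation*, in: Symplectic Geometry and Mathematical Physics, Progr. Math. 99, Birkhäuser, 1991.

[5] S. Bochner, *Curvature in Hermitian metric*, Bull. Amer. Math. Soc. 53 (1947), 179–195.

[6] A. Bolsinov, A. Konyaev, V. Matveev, *Nijenhuis geometry*, Adv. Math. 394 (2022); arXiv:1903.04603.

[7] A. Bolsinov, A. Konyaev, V. Matveev, *Nijenhuis geometry III: gl-regular Nijenhuis operators*, arXiv:2007.09506.

[8] A. Bolsinov, V. Matveev, A. Fomenko, *Two-dimensional Riemannian metrics with integrable geodesic flows. Local and global geometry*, Sb. Math. 189 (1998), 1441–1466.

[9] A. Bolsinov, V. Matveev, G. Pucacco, *Normal forms for pseudo-Riemannian 2-dimensional metrics whose geodesic flows admit integrals quadratic in momenta*, J. Geom. Phys. 59 (2009); arXiv:0803.0289.

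[10] L. Degiovanni, G. Rastelli, *Complex variables for separation of the Hamilton–Jacobi equation on real pseudo-Riemannian manifolds*, J. Math. Phys. 48 (2007), 073519.

[11] V. Kolokoltsov, *Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities*, Math. USSR-Izv. 21 (1983), 291–306.

[12] B. Kruglikov, V. Matveev, *The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta*, Nonlinearity 29 (2016), 1755–1768.

[13] K. Nomizu, *On local and global existence of Killing vector fields*, Ann. of Math. 72 (1960), 105–120.

[14] B. O'Neill, *Semi-Riemannian Geometry with Applications to Relativity*, Academic Press, 1983.
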